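\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\title{Extremal convex combinations of the two largest eigenvalues\\ of trees of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge 5$ and every $\alpha\in[0,1]$, we determine all $n$-vertex trees that maximize or minimize $\alpha\lambda_1+(1-\alpha)\lambda_2$, where $\lambda_1\ge\lambda_2$ are the two largest adjacency eigenvalues. The maximizers for $\alpha>0$ are exactly the trees with matching number at most two, together with one further double comet when $n$ is even, and we give the interval of $\alpha$ on which each is extremal. This completes a theorem of Kumar, Mohar, Pragada and Zhan, who treated fixed $\alpha$ and sufficiently large $n$. The minimizer is always a star or a path, apart from five spiders of orders $7,9,10,11,13$. This solves a problem of the same authors.
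\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $n\ge5$ throughout. We write $\lambda_1(G)\ge\lambda_2(G)\ge\cdots$ for the eigenvalues of the adjacency matrix $A(G)$, $\nu(G)$ for the matching number, and $m_2(G)$ for the number of matchings with two edges. The class of trees of order $n$ is $\mathcal T(n)$. The \emph{double comet} $DC(k_1,k_2,\ell)$ consists of a path on $\ell$ vertices with $k_1$ leaves attached to one end and $k_2$ leaves to the other. The \emph{spider} $S(k_1,\dots,k_d)$, where $d\ge3$ and $k_1\ge\dots\ge k_d\ge1$, consists of a \emph{center} and $d$ pendant paths, called \emph{legs}, on $k_1,\dots,k_d$ further vertices. Two double comets get their own names:
\[
B_n=DC\left(\lfloor\tfrac{n-3}{2}\rfloor,\lceil\tfrac{n-3}{2}\rceil,3\right),\qquad W_n=DC\left(\tfrac{n-4}{2},\tfrac{n-4}{2},4\right)\quad(n\text{ even}).
\]

For $T\in\mathcal T(n)$ and $0\le\alpha\le1$, let
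\[
\Psi(T,\alpha)=\alpha\lambda_1(T)+(1-\alpha)\lambda_2(T).
\]
The words \emph{maximizer} and \emph{minimizer} refer to $\Psi(\cdot,\alpha)$ on $\mathcal T(n)$. The two endpoints are classical. Lov\'asz and Pelik\'an \cite{LP} showed that $\lambda_1$ is uniquely maximized by the star $K_{1,n-1}$ and uniquely minimized by the path $P_n$. The star is the unique minimizer of $\lambda_2$, and the maximizers of $\lambda_2$ were found by Neumaier \cite{Neu} and Hofmeister \cite{Hof}. Intermediate values of $\alpha$ were studied by Kumar, Mohar, Pragada and Zhan.

\begin{theorem}[\cite{KMPZ}]\label{thm:old}
Fix $\alpha\in(0,1)$, and let $n$ be sufficiently large in terms of $\alpha$.
\begin{enumerate}[$(i)$]
\item If $\alpha<\frac12$, the maximizer is $B_n$, except that it is $W_n$ when $n$ is even and $\alpha<\frac{\sqrt5-1}{2\sqrt5}$.
\item If $\alpha>\frac12$, every maximizer is one of at most four explicit trees $DC(k,n-\ell-k,\ell)$ with $\ell\in\{2,3\}$ and $k\approx\frac{\alpha^2n}{\alpha^2+(1-\alpha)^2}$.
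\end{enumerate}
\end{theorem}

For $\alpha=\frac12$ they showed, with computer assistance, that $B_n$ is the maximizer for all $n\ge5$, and that the minimizer is the star for $n\le15$ and the path for $n\ge16$. They also asked the following.

\begin{problem}[\cite{KMPZ}]\label{prob}
For large $n$, is every minimizer a path when $\alpha>\frac12$? Does every minimizer have at most one vertex of degree more than $2$ when $\alpha<\frac12$?
\end{problem}

Subsequent work concerns neighbouring questions: the maximum of $\lambda_1+\lambda_2$ over all graphs \cite{KLMPT,HW}, large graphs with a small sum of the $k$ largest eigenvalues \cite{SGGD}, and the minimum of $\lambda_1-\lambda_2$ over trees \cite{CCZ}. To our knowledge, Theorem \ref{thm:old} has not been improved and Problem \ref{prob} has not been answered.

Here we solve both extremal problems for all $n$ and $\alpha$. Let $\mathcal D(n)=\{T\in\mathcal T(n):\nu(T)\le2\}$. A tree in $\mathcal D(n)$ has a vertex cover of size two, so it is a double comet with $\ell\in\{2,3\}$, and
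\[
m_2(DC(k,n-2-k,2))=k(n-2-k),\qquad m_2(DC(k-1,n-2-k,3))=k(n-1-k)-1.
\]
Let $0=c_0<c_1<\dots<c_r$ be the distinct values of $m_2$ on $\mathcal D(n)$. The value $c_0$ belongs only to the star, and $c_r$ only to $B_n$. Put
\[
x_j=\sqrt{\tfrac12\Big(n-1+\sqrt{(n-1)^2-4c_j}\Big)},\qquad y_j=\sqrt{n-1-x_j^2},
\]
and
\[
\alpha_0=1,\qquad \alpha_j=\frac{x_{j-1}+x_j}{x_{j-1}+x_j+y_{j-1}+y_j}\quad(1\le j\le r).
\]
Finally, let $\alpha_{r+1}=0$ if $n$ is odd, and
\[
\alpha_{r+1}=\frac{\lambda_2(W_n)-y_r}{\lambda_2(W_n)-y_r+x_r-\lambda_1(W_n)}\quad\text{if $n$ is even.}
\]

\begin{theorem}\label{thm:max}
For every $n\ge5$ we have $\alpha_0>\alpha_1>\dots>\alpha_r>\frac12>\alpha_{r+1}\ge0$. For $0<\alpha\le1$, a tree $T\in\mathcal T(n)$ is a maximizer if and only if one of the following holds.
\begin{enumerate}[$(i)$]
\item $T\in\mathcal D(n)$, $m_2(T)=c_j$ and $\alpha_{j+1}\le\alpha\le\alpha_j$ for some $j$. The maximum is then $\alpha x_j+(1-\alpha)y_j$.
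\item $n$ is even, $T=W_n$ and $\alpha\le\alpha_{r+1}$.
\end{enumerate}
\end{theorem}

Thus no largeness assumption is needed, $\alpha$ may depend on $n$, and the choice among the candidates in Theorem \ref{thm:old}$(ii)$ is resolved. Every tree in $\mathcal D(n)$ is a maximizer on an interval of positive length. For $\alpha\le\frac12$ and $n\ge12$, the reduction to $B_n$ and $W_n$ is already contained in the proof given in \cite{KMPZ}; the main novelty is the range $\alpha>\frac12$.

For the minimum, define
\[
\gamma_n=\frac{\sqrt{n-1}-\lambda_1(P_n)}{\lambda_2(P_n)}=\frac{\sqrt{n-1}-2\cos\frac{\pi}{n+1}}{2\cos\frac{2\pi}{n+1}},\qquad \beta_n=\frac1{1+\gamma_n}.
\]

\begin{theorem}\label{thm:min}
Let $n\ge5$ and $0\le\alpha\le1$.
\begin{enumerate}[$(i)$]
\item If $n\notin\{7,9,10,11,13\}$, the minimizers are exactly $K_{1,n-1}$ for $\alpha\le\beta_n$ and $P_n$ for $\alpha\ge\beta_n$.
\item Otherwise, let $X_n$ be the spider below. Let $\beta_n'$ and $\beta_n''$ be the values of $\alpha$ at which $\Psi(X_n,\alpha)$ equals $\Psi(K_{1,n-1},\alpha)$ and $\Psi(P_n,\alpha)$, respectively. The minimizers are exactly $K_{1,n-1}$ for $\alpha\le\beta_n'$, $X_n$ for $\beta_n'\le\alpha\le\beta_n''$, and $P_n$ for $\alpha\ge\beta_n''$.
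\end{enumerate}
\[
\begin{array}{c|c|c|c|c|c}
n&X_n&\lambda_1(X_n)^2&\lambda_2(X_n)&\beta_n'\approx&\beta_n''\approx\\\hline
7&S(2,2,2)&4&1&0.6899&0.7312\\
9&S(2,2,2,2)&5&1&0.6280&0.6492\\
10&S(3,3,3)&(5+\sqrt{13})/2&\sqrt2&0.6044&0.6333\\
11&S(2,2,2,2,2)&6&1&0.5838&0.5858\\
13&S(4,4,4)&3+\sqrt2&(1+\sqrt5)/2&0.5428&0.5489
\end{array}
\]
\end{theorem}

We have $\beta_n\sim2/\sqrt n$, and $\beta_n<\frac12$ exactly when $n\ge16$. Hence the first question in Problem \ref{prob} has a positive answer precisely for $n\ge16$, and the second for every $n$. Both theorems include the case $\alpha=\frac12$, and no computer search over trees is needed. The proof of Theorem \ref{thm:min} does use numerical values of some explicit elementary expressions, which are collected in Lemma \ref{lem:radii} and Table \ref{tab}.

Section \ref{sec:prelim} contains the tools. Theorems \ref{thm:max} and \ref{thm:min} are proved in Sections \ref{sec:max} and \ref{sec:min}, and Section \ref{sec:concl} discusses more than two eigenvalues.

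\section{Preliminaries}\label{sec:prelim}

Write $\Phi(G,x)=\det(xI-A(G))$. We use the following standard facts (see \cite{BH}). The characteristic polynomial of a forest is its matching polynomial. In particular, a tree $T\in\mathcal T(n)$ has exactly $\nu(T)$ positive eigenvalues, and their squares sum to $n-1$. By interlacing, $\lambda_i(T)\ge\lambda_i(F)$ for every induced subgraph $F$, and $\lambda_2(T)\le\lambda_1(T-v)$ for every vertex $v$. Also,
\[
\lambda_i(P_k)=2\cos\frac{i\pi}{k+1},\qquad \lambda_i(S(n-3,1,1))=2\cos\frac{(2i-1)\pi}{2n-2}\quad(i=1,2).
\]
If $T\in\mathcal D(n)$ and $m_2(T)=c_j$, then $\Phi(T,x)=x^{n-4}(x^4-(n-1)x^2+c_j)$, so
\begin{equation}\label{eq:circle}
(\lambda_1(T),\lambda_2(T))=(x_j,y_j).
\end{equation}

\begin{lemma}[\cite{LF}]\label{lem:LF}
Let $G$ be a connected graph with at least two vertices, and obtain $G(k,\ell)$ by attaching pendant paths on $k$ and $\ell$ new vertices at a fixed vertex. If $k\ge\ell\ge1$, then $\lambda_1(G(k+1,\ell-1))<\lambda_1(G(k,\ell))$.
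\end{lemma}

Let $U_k(z)=\Phi(P_k,z)$, $U_0=1$ and $r_k=U_{k-1}/U_k$. Thus $r_1=1/z$ and $r_{k+1}=1/(z-r_k)$. On $(\lambda_1(P_k),\infty)$, the function $r_k$ is positive and decreasing, with a pole at the left end. Expanding along an edge or a vertex of a path gives
\begin{equation}\label{eq:U}
U_{j+k}=U_jU_k(1-r_jr_k),\qquad U_{j+k+1}=U_jU_k(z-r_j-r_k).
\end{equation}
For $z=2\cos\theta$ we have
\begin{equation}\label{eq:trig}
U_k=\frac{\sin(k+1)\theta}{\sin\theta},\qquad r_k=\cos\theta-\sin\theta\cot(k+1)\theta.
\end{equation}

The next lemma is Sylvester's law of inertia. Its use for trees is well known; see \cite{Neu,JT}.

\begin{lemma}\label{lem:schur}
Let $T$ be a tree, $Y\subset V(T)$ and $z>\lambda_1(T-Y)$. The number of eigenvalues of $T$ greater than $z$ equals the number of negative eigenvalues of the Schur complement of $zI-A(T)$ on $Y$. Eliminating a pendant path on $k$ vertices attached at $u\in Y$ subtracts $r_k(z)$ from the diagonal entry at $u$.
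\end{lemma}

The \emph{double spider} $S(k_1,\dots,k_p\mid j_1,\dots,j_q)$, where $p,q\ge2$, has adjacent centers $u,v$, with legs $k_1\ge\dots\ge k_p$ at $u$ and legs $j_1\ge\dots\ge j_q$ at $v$. Put $R_u=\sum r_{k_i}$ and $R_v=\sum r_{j_i}$. The Schur complement on $\{u,v\}$ is
\begin{equation}\label{eq:two}
\begin{pmatrix}z-R_u(z)&-1\\-1&z-R_v(z)\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:radii}
Each tree below has $\lambda_1>z$.
\[
\begin{array}{l|l||l|l}
\text{tree}&z&\text{tree}&z\\\hline
S(3,2,2)&2.025&S(2,2\mid2,1),\ S(3,1\mid2,1)&2.11\\
S(4,3,3)&2.08&S(3,3\mid3,1)&2.173\\
S(5,4,4)&2.1046&S(2,1,1\mid1,1),\ S(1,1,1\mid2,1)&2.2\\
S(2,1\mid1,1)&2.05&S(2,2,1\mid2,1)&2.281\\
S(2,2\mid1,1),\ S(2,1\mid2,1)&2.09&S(3,3,3\mid3,1)&2.353
\end{array}
\]
\end{lemma}

\begin{proof}
The recursion for $r_k(z)$ gives $\sum r_{k_i}(z)>z$ for the three spiders, and $(z-R_u(z))(z-R_v(z))<1$ for the double spiders. Apply Lemma \ref{lem:schur}.
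\end{proof}

Finally, if $u$ is a vertex of degree $d$ in a tree $T$, the Rayleigh quotient of $A(T)^2$ at the indicator vector of the neighbourhood of $u$ gives
\begin{equation}\label{eq:twostep}
\lambda_1(T)^2\ge d+\frac1d\sum_{w\sim u}(\deg w-1).
\end{equation}

\section{Maximizing $\Psi(T,\alpha)$}\label{sec:max}

Put $m=n-1$ and regard a tree as the point $(\lambda_1,\lambda_2)$. These points lie in the disc of radius $\sqrt m$, a fact also exploited in \cite{KMPZ}, and the trees of $\mathcal D(n)$ lie on its boundary. We show that every other tree is further from the boundary than the chords between neighbouring boundary points.

\begin{lemma}\label{lem:third}
If $T\in\mathcal T(n)\setminus\mathcal D(n)$, then $\lambda_2(T)\ge1$ and $\lambda_1(T)^2+\lambda_2(T)^2<m-0.198$.
\end{lemma}

\begin{proof}
Since $\nu(T)\ge3$, the diameter is at least $4$. If it is at least $5$, then $T$ contains $P_6$. If it is $4$, the central vertex has degree at least $3$, since otherwise its two neighbours cover all edges. In that case $T$ contains $S(2,2,1)$. The pairs $(\lambda_2,\lambda_3)$ of these two subtrees are $(2\cos\frac{2\pi}7,2\cos\frac{3\pi}7)$ and $(1,\sqrt{2-\sqrt3})$. Hence $\lambda_2(T)\ge1$ and $\lambda_3(T)^2\ge4\cos^2\frac{3\pi}7>0.198$.
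\end{proof}

For $1\le k\le\lfloor m/2\rfloor$, let $C_k=DC(k-1,m-k-1,3)$. The last of these trees is $B_n$. By \eqref{eq:circle},
\[
\sigma_k:=\lambda_2(C_k)^2=\tfrac12\Big(m-\sqrt{(m-2k)^2+4}\Big).
\]
Consequently $0<\sigma_{k+1}-\sigma_k<1$. For $n\ge6$ we also have
\begin{equation}\label{eq:sigma}
0.697<\tfrac12(5-\sqrt{13})\le\sigma_1<1.
\end{equation}

\begin{proposition}\label{prop:chord}
Let $T\in\mathcal T(n)\setminus\mathcal D(n)$ satisfy $\lambda_2(T)\le\lambda_2(B_n)$. Then there is a $k$ such that
\[
\Psi(T,\alpha)<\max\{\Psi(C_k,\alpha),\Psi(C_{k+1},\alpha)\}\qquad\text{for all }0<\alpha\le1.
\]
\end{proposition}

\begin{proof}
Here $n\ge6$. By Lemma \ref{lem:third} and \eqref{eq:sigma}, we can choose $k$ with $\sigma_k\le\lambda_2(T)^2\le\sigma_{k+1}$. Between $C_k$ and $C_{k+1}$, the square of each coordinate changes by less than $1$, and all coordinates are at least $\sqrt{\sigma_1}$. So each coordinate changes by less than $1/(2\sqrt{\sigma_1})$, and the chord joining the two points has squared length $\ell^2<1/(2\sigma_1)<0.72$.

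Let $(w,\lambda_2(T))$ be the point of this chord at height $\lambda_2(T)$. Then
\[
w^2+\lambda_2(T)^2\ge m-\ell^2/4>m-0.18.
\]
Lemma \ref{lem:third} gives $w>\lambda_1(T)$, and the assertion follows by linearity.
\end{proof}

It remains to find the trees that lie higher than $B_n$. For even $n\ge12$ this is \cite[Proposition 3.1]{KMPZ}. We give a proof for all orders.

\begin{proposition}\label{prop:top}
A tree $T\in\mathcal T(n)$ satisfies $\lambda_2(T)>\lambda_2(B_n)$ if and only if either $n$ is even and $T=W_n$, or $n=8$ and $T=S(5,1,1)$.
\end{proposition}

\begin{proof}
Let $x=\lambda_2(B_n)$ and $\varphi=\frac{1+\sqrt5}2$. Then $x^2=\frac{n-3}2$ for odd $n$, and $x^2=\frac n2-\varphi$ for even $n$. If the deletion of some vertex leaves only components of order less than $n/2$, then $\lambda_2(T)^2\le\lceil n/2\rceil-2\le x^2$. Otherwise $n=2h$, and $T$ consists of two trees $H_1,H_2$ of order $h$ joined by an edge $u_1u_2$.

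We have $\lambda_1(H_i-u_i)^2\le h-2<x^2$. Put $g_i=-\Phi(H_i,x)/\Phi(H_i-u_i,x)$. Lemma \ref{lem:schur} with $Y=\{u_1,u_2\}$ shows that $\lambda_2(T)>x$ if and only if $g_1,g_2>0$ and $g_1g_2>1$. It also shows that $g_i>0$ if and only if $\lambda_1(H_i)>x$.

If $h\ge6$ and $H_i$ is not a star, then $\lambda_2(H_i)^2>0.697$ by \eqref{eq:circle}, \eqref{eq:sigma} and Lemma \ref{lem:third}. Thus $\lambda_1(H_i)^2<h-1.697<x^2$. Also $\lambda_1(P_5)^2=3<5-\varphi$. So $g_i>0$ forces $H_i$ to be a star, $P_4$ or $S(2,1,1)$. The values of $g_i$ are as follows.
\begin{itemize}
\item A star rooted at a leaf has $g_i=\varphi x$. A star rooted at its center has $g_i=1/(\varphi x)$.
\item For $P_4$ we have $-\Phi(H_i,x)=0.472\ldots$. This gives $g_i=2/(\varphi x)$ at an end vertex and $g_i<0.35/x$ at an inner vertex.
\item For $S(2,1,1)$ we have $-\Phi(H_i,x)<0.091x$ and $\Phi(H_i-u_i,x)\ge x^2(x^2-3)$. This gives $g_i<0.24/x$.
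\end{itemize}
All these values are at most $\varphi x$. Therefore $g_1g_2>1$ requires both $g_i>1/(\varphi x)$, so each half is a star rooted at a leaf or a $P_4$ rooted at an end. Two stars give $W_n$, with $g_1g_2=\varphi^2x^2>1$. One of each gives $S(5,1,1)$, with $g_1g_2=2$. Two paths give $g_1g_2=4/(\varphi^2x^2)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
The tree $S(5,1,1)$ gives the point $(2\cos\frac\pi{14},2\cos\frac{3\pi}{14})$, which is smaller in both coordinates than the point $(2,\varphi)$ of $W_8$. So by Propositions \ref{prop:chord} and \ref{prop:top}, every maximizer lies in $\mathcal D(n)$ or is $W_n$.

The points $(x_j,y_j)$ lie on a circle about the origin, and their arguments increase with $j$ within $[0,\frac\pi4)$. Among them, $\Psi$ is largest at the points whose argument is nearest to that of $(\alpha,1-\alpha)$. The angle between two consecutive points is bisected by their sum, which is parallel to $(\alpha_j,1-\alpha_j)$. Hence $\alpha_0>\dots>\alpha_r>\frac12$. Within $\mathcal D(n)$, the $j$th point is optimal exactly on $[\alpha_{j+1},\alpha_j]$ for $j<r$, and $B_n$ is optimal exactly for $\alpha\le\alpha_r$. This proves the theorem for odd $n$.

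Let $n=2h$. Since $\lambda_2(W_n)>y_r$, we have $\lambda_1(W_n)<x_r$. Thus $\Psi(W_n,\alpha)-\Psi(B_n,\alpha)$ is strictly decreasing and vanishes at $\alpha_{r+1}>0$. It remains to show that $\alpha_{r+1}<\frac12$. Expanding along the middle edge gives
\[
\Phi(W_n,x)=-x^{n-6}f(x)f(-x),\qquad f(x)=x^3-x^2-(h-1)x+h-2.
\]
As $f(-1),f(0)>0>f(1)$ and the roots of $f$ sum to $1$, these roots are $\lambda_1,\lambda_3,-\lambda_2$, where $\lambda_i=\lambda_i(W_n)$. So $\lambda_1-\lambda_2=1-\lambda_3$, and for $m\ge5$,
\[
(\lambda_1+\lambda_2)^2=2m-2\lambda_3^2-(1-\lambda_3)^2\le2m-\tfrac23<m+\sqrt{m^2-5}=(x_r+y_r)^2.\qedhere
\]
\end{proof}

\section{Minimizing $\Psi(T,\alpha)$}\label{sec:min}

\subsection{The line through the star and the path}

Put $s=\sqrt{n-1}$, $a=\lambda_1(P_n)$ and $b=\lambda_2(P_n)$. The points $(s,0)$ and $(a,b)$ lie on the line $\lambda_1=s-\gamma_n\lambda_2$. For real $L\ge1$, define
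\[
\xi(L)=2\cos\frac\pi{L+1},\qquad M(n,L)=s-\gamma_n\xi(L)=a+\gamma_n(b-\xi(L)),\qquad\kappa=\frac{n-1}L.
\]
Note that $M(n,L)$ decreases in $L$. We need several upper bounds for it. Let
\[
G(\kappa)=\max\{4.43,\ 0.77\kappa+2.12,\ 0.9\kappa+1.6\}.
\]
This function is nondecreasing, with breakpoints at $\kappa=3$ and $\kappa=4$.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|c|cccccc}
$n$&$\gamma_n$&$L=\frac{n-2}2$&$\frac{n-3}2$&$\frac{n-4}2$&$\frac{n-1}3$&$\frac{n-1}4$&$2$\\[2pt]\hline
5&0.2679&1.8344&&&&&\\
6&0.3481&1.8879&&&&&1.8879\\
7&0.4255&1.9189&2.0240&&2.0240&&2.0240\\
8&0.5002&1.9383&2.0220&&2.0577&&2.1455\\
9&0.5725&1.9513&2.0188&&2.0786&2.2559&2.2559\\
10&0.6425&1.9604&2.0156&&2.0914&2.2700&2.3575\\
11&0.7104&1.9670&2.0128&2.0739&2.0988&2.2764&2.4519\\
12&0.7763&&2.0105&2.0606&2.1028&2.2777&2.5403\\
13&0.8403&&2.0086&2.0502&2.1044&2.2757&2.6238\\
14&0.9027&&2.0070&2.0421&2.1045&2.2714&2.7029\\
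15&0.9634&&2.0057&&2.1035&2.2657&2.7783\\
16&1.0226&&2.0047&&2.1018&2.2591&2.8504\\
17&1.0803&&2.0038&&2.0997&2.2520&2.9197\\
18&1.1368&&2.0031&&2.0973&2.2446&2.9863\\
19&1.1920&&2.0025&&2.0948&2.2371&3.0507\\
20&1.2460&&2.0020&&2.0921&2.2297&\\
21&1.2989&&&&2.0895&2.2224&\\
22&1.3507&&&&2.0868&2.2153&\\
23&1.4015&&&&2.0842&2.2085&\\
24&1.4514&&&&2.0817&2.2018&
\end{tabular}
\caption{Values of $\gamma_n$ and $M(n,L)$, rounded to four decimals.}\label{tab}
\end{table}

\begin{lemma}\label{lem:M}
Write $M=M(n,L)$.
\begin{enumerate}[$(i)$]
\item If $n\le2L+2$, then $M<2\cos\frac\pi{2n-2}$.
\item If $7\le n\le2L+3$, then $M<2.025$.
\item If $11\le n\le2L+4$, then $M<2.08$.
\item If $7\le n\le3L+1$, then $M<2.1046$.
\item If $n\ge7$ and $L\ge2$, then $M<\sqrt{G(\kappa)}$.
\item If $17\le n\le4L-4$, then $M<2.173$.
\item Let $K\ge\max\{\kappa,4\}$. If $L\ge5$, then $M<1.726+0.307\sqrt K$. If $L\ge6$, then $M<1.8+0.247\sqrt K$.
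\end{enumerate}
\end{lemma}

\begin{proof}
Since $a,b<2$, we have $\gamma_n>(s-2)/2$. In the other direction, put $\varepsilon=2-a\le\pi^2/(n+1)^2$, so that $b=a^2-2\ge2-4\varepsilon$. For $n\ge12$ we have $\varepsilon(4s-5)\le\frac12$, because $\pi^2(4s-5)/(n+1)^2$ is decreasing and is below $0.49$ at $n=12$. This gives $2(s-a)\le b(s-\frac74)$, that is, $\gamma_n\le(s-\frac74)/2$. As $2\cos\theta+\theta^2$ increases for $\theta\ge0$, we obtain, for $n\ge12$ and $L\le\frac{n-1}2$,
\begin{equation}\label{eq:tail}
M\le a+\eta_n(\rho^2-4),\qquad\text{where}\quad\rho=\frac{n+1}{L+1},\quad\eta_n=\frac{\pi^2(s-7/4)}{2(n+1)^2}.
\end{equation}
The sequence $\eta_n$ decreases for $n\ge12$, and
\[
\eta_{15}<0.0384,\quad\eta_{21}<0.0278,\quad\eta_{25}<0.023,\quad\eta_{28}<0.0203,\quad\eta_{29}<0.0195,\quad\eta_{39}<0.0137.
\]
In $(i)$--$(iv)$ and $(vi)$ we may take $L$ as small as the hypothesis allows.

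$(i)$ For $n\le11$, use Table \ref{tab}. For $n\ge12$, put $\tau=\pi/(n+1)$. By \eqref{eq:tail},
\[
M-a\le\tau^2(s-\tfrac74)\frac{4n+2}{n^2}<\tau^2\,\frac{4(s-7/4)}{s^2}\le\tfrac47\tau^2.
\]
On the other hand, $2\cos\frac\pi{2n-2}-a\ge\tau^2-\tau^4/12-(13\tau/22)^2>0.64\tau^2$.

$(ii)$--$(iv)$ The table covers $n\le20$, $n\le14$ and $n\le24$, respectively. For larger $n$, apply \eqref{eq:tail} with $a<2$. In $(ii)$ we have $\rho\le2.2$, and in $(iii)$ we have $\rho\le32/13$. In $(iv)$ we have $\rho<2.9$ for $25\le n\le27$, and $\rho<3$ for $n\ge28$.

$(v)$ For $\kappa\le3$ this follows from $(iv)$, as $2.1046^2<4.43$. That includes $n=7$. For $n=8$, we have $M\le M(8,2.15)<2.104$ if $L\ge2.15$. If $L<2.15$, then $M^2\le M(8,2)^2<4.61<G(\kappa)$.

Let $n\ge9$. We first check the cases $\kappa=4$ and $L=2$. At $\kappa=4$ we have $M<2.28<\sqrt{G(4)}$, by the table for $n\le24$ and by \eqref{eq:tail} with $\rho<4$ for $n\ge25$. At $L=2$ we need $M^2<0.45s^2+1.6$. This holds by the table for $n\le19$, and by $M<s/2+1$ for $n\ge20$.

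It now suffices to show that, for fixed $n$ and $0\le\delta\le0.9$, the function $M^2-\delta\kappa$ is convex in $x=\xi(L)\in[1,2)$. Write $x=2\cos\theta$ with $0<\theta\le\pi/3$, and $c=\cot\theta\ge1/\sqrt3$. Then $1/L=\theta/(\pi-\theta)$, and
\[
\frac{d^2}{dx^2}\frac1L=\frac{\pi(1+c^2)}{4(\pi-\theta)^2}\Big(\frac2{\pi-\theta}-c\Big)\le\frac9{16\pi}\cdot\frac43\Big(\frac3\pi-\frac1{\sqrt3}\Big)<0.0902,
\]
because $(1+c^2)(3/\pi-c)$ decreases in $c$. Also $\gamma_n\ge0.202s$, by the table for $9\le n\le12$ and by $\gamma_n>(s-2)/2$ for $n\ge13$. Thus the second derivative of $M^2$ is $2\gamma_n^2>0.0816s^2>0.9\cdot0.0902s^2$, which proves convexity.

$(vi)$ For $n\le28$ we have $\kappa\le27/8$, and $G(27/8)<2.173^2$. For $n\ge29$, apply \eqref{eq:tail}, with $\rho\le156/46$ if $n\le38$ and $\rho<4$ if $n\ge39$.

$(vii)$ From $\gamma_n>(s-2)/2$ we get
\[
M<2+\tfrac12(s-2)(2-\xi(L))\le2+\frac{\pi^2(\sqrt{KL}-2)}{2(L+1)^2}.
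\]
The right side decreases for $L\ge5$. Evaluate it at $L=5$ and $L=6$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:min}}

Every tree other than the star contains $P_4$ and so has $\lambda_2>0$. This settles $\alpha=0$. Let $0<\alpha\le1$, and suppose for a contradiction that $T$ is a minimizer other than $K_{1,n-1}$, $P_n$ and the five spiders $X_n$. Write $\mu=\lambda_1(T)$ and $x=\lambda_2(T)$.

\textbf{Proof outline.} Minimality gives an upper bound for $\mu$ in terms of $x$, and forces $T$ to be a spider or a double spider. For these trees we bound $n$ in terms of $x$ and the number of legs. Lemma \ref{lem:M} then shows that $\mu$ violates the upper bound.

\begin{claim}\label{cl:line}
We have $x<b$, and $\mu\le M(n,L)$ whenever $\xi(L)\le x$.
\end{claim}

\begin{proof}
Since $\mu>a$, the path would be better than $T$ if $x\ge b$. So $(s-\gamma_nx,x)$ is a convex combination of $(s,0)$ and $(a,b)$. If $\mu>s-\gamma_nx$, the star or the path would be better than $T$.
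\end{proof}

Define $L$ by $x=\xi(L)$, and put $\theta=\pi/(L+1)$. The path-merging operation in the next claim was used in \cite[Section 6]{KMPZ} for $\alpha=\frac12$, in combination with the spectral center.

\begin{claim}\label{cl:shape}
Any two pendant paths on $j$ and $k$ vertices at a vertex of degree at least $3$ satisfy
\begin{equation}\label{eq:pair}
j+k+1>L.
\end{equation}
Moreover, $T$ is a spider or a double spider. In the latter case, $L\ge2$, every leg has fewer than $L$ vertices, and
\begin{equation}\label{eq:prod}
(R_u(x)-x)(R_v(x)-x)\le1.
\end{equation}
\end{claim}

\begin{proof}
Suppose $j+k+1\le L$. Obtain $T'$ by replacing the two paths with one path on $j+k$ vertices. Repeated use of Lemma \ref{lem:LF} gives $\lambda_1(T')<\mu$. At $z=x$ we have $U_{j+k+1}\ge0$ and $0<U_{j+k}<U_jU_k$. By \eqref{eq:U},
\[
r_j+r_k-r_{j+k}=U_{j+k+1}\Big(\frac1{U_{j+k}}-\frac1{U_jU_k}\Big)\ge0.
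\]
By Lemma \ref{lem:schur}, $T'$ has no more eigenvalues above $x$ than $T$ has. Thus $\lambda_2(T')\le x$, contradicting minimality. This proves \eqref{eq:pair}.

Suppose that $T$ is not a spider. Let $u,v$ be two leaves of the smallest subtree containing all vertices of degree at least $3$. Let $H_u$ consist of $u$ and its pendant paths, and define $H_v$ likewise. By \eqref{eq:pair}, both have $\lambda_1>x$. If $u$ and $v$ were not adjacent, interlacing would give $\lambda_2(T)>x$. So $T$ is a double spider. It contains $DC(2,2,2)$, whence $x\ge1$ and $L\ge2$.

Interlacing for $T-u$ and $T-v$ shows that each leg has $\lambda_1\le x$. For $z$ slightly larger than $x$, both diagonal entries of \eqref{eq:two} are negative, but the matrix has only one negative eigenvalue. Hence $(R_u(z)-z)(R_v(z)-z)\le1$. Both factors are positive and increase as $z$ decreases to $x$, so neither has a pole at $x$. Thus every leg is shorter than $L$, and \eqref{eq:prod} follows in the limit.
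\end{proof}

\begin{claim}\label{cl:four}
If $T$ is a double spider, then $N=k_1+k_2+j_1+j_2+2$ satisfies $N\le3L+1$ when $L\le5$, and $N\le4L-4$ when $L>5$.
\end{claim}

\begin{proof}
Write $(k_1+k_2+2)\theta=2\pi-2\phi$ and $(j_1+j_2+2)\theta=2\pi-2\psi$. By Claim \ref{cl:shape}, $\phi,\psi\in(0,\frac\pi2)$, and $N=4L+2-2(\phi+\psi)/\theta$. By \eqref{eq:trig},
\[
R_u(x)-x\ge r_{k_1}+r_{k_2}-x=\frac{\sin\theta\,\sin2\phi}{\sin(k_1+1)\theta\,\sin(k_2+1)\theta}\ge\frac{\sin\theta\,\sin2\phi}{\sin^2\phi}=2\sin\theta\cot\phi.
\]
The same holds at $v$ with $\psi$. Therefore \eqref{eq:prod} gives $\tan\phi\tan\psi\ge4\sin^2\theta$.

If $L\le5$, the right side is at least $1$. Then $\phi+\psi\ge\pi/2$ and $N\le3L+1$. If $L>5$, then $\theta<\pi/6$. On $[0,\pi/6]$ we have $\tan\frac{3\theta}2\le2\sin\theta$, since the left side is convex, the right side is concave, and they agree at the ends. If $\phi+\psi<3\theta$, we would get $\tan\phi\tan\psi\le\tan^2\frac{\phi+\psi}2<4\sin^2\theta$. So $\phi+\psi\ge3\theta$ and $N\le4L-4$.
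\end{proof}

If $T$ is a spider, we now replace $L$ by $(k_1+k_2)/2$. Since $T$ contains $P_{2L+1}$, we have $x\ge\lambda_2(P_{2L+1})=\xi(L)$. In either case, Claim \ref{cl:line} gives
\begin{equation}\label{eq:contra}
\mu\le M:=M(n,L).
\end{equation}
Each of the remaining claims is proved by contradicting \eqref{eq:contra}. Lower bounds for the spectral radii of specific subtrees come from Lemma \ref{lem:radii}.

\begin{claim}\label{cl:three}
$T$ is not a spider with three legs, and $T\ne S(2,1,\dots,1)$.
\end{claim}

\begin{proof}
Let $T=S(k_1,k_2,k_3)$, so $n=2L+1+k_3\le3L+1$. If $k_3=1$, Lemma \ref{lem:LF} gives $\mu\ge\lambda_1(S(n-3,1,1))$, which exceeds $M$ by Lemma \ref{lem:M}$(i)$. Recall that $T$ is not exceptional. So if $k_3=2$, $k_3=3$ or $k_3\ge4$, then $T$ contains $S(3,2,2)$, $S(4,3,3)$ or $S(5,4,4)$, respectively. Parts $(ii)$, $(iii)$ and $(iv)$ of Lemma \ref{lem:M} give $\mu>M$.

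Let $T=S(2,1,\dots,1)$ have $d=n-2\ge4$ legs. By \eqref{eq:twostep}, $s-\mu\le(1-1/d)/(2\sqrt d)\le3/16$. But $s-M=\gamma_n\xi(3/2)>0.348\cdot0.618>3/16$.
\end{proof}

\begin{claim}\label{cl:pq}
If $T$ is a double spider, then exactly one of $p,q$ equals $2$.
\end{claim}

\begin{proof}
\textbf{Case 1:} $p,q\ge3$. By Claim \ref{cl:shape}, \eqref{eq:U} and \eqref{eq:trig}, any two legs $j,k$ at the same center satisfy $r_j+r_k>x$ at $z=x$. Hence $R_u-x>r_{k_1}$ and $R_v-x>r_{j_1}$, and \eqref{eq:prod} gives $r_{k_1}r_{j_1}<1$. So $U_{k_1+j_1}(x)>0$. As $(k_1+j_1+1)\theta<2\pi$, this means $k_1+j_1<L$.

If $p\ge4$, then $R_u>2x$ and $R_v>3x/2$, so $x^2<2$ by \eqref{eq:prod}. This is impossible, because $T$ contains $DC(4,3,2)$, which has $\lambda_2=\sqrt2$. By symmetry, $p=q=3$. Then $n\le2+3(k_1+j_1)<3L+2$, and
\[
M^2<G(4)=5.2<\lambda_1(DC(3,3,2))^2\le\mu^2.
\]

\textbf{Case 2:} $p=q=2$ and $n\le3L+1$. If $n=6$, then $\mu=2>M(6,2)\ge M$. If $n=7$, then $\mu>2.05>M(7,2)\ge M$. Let $n\ge8$. If both legs at some center are single vertices, then $L<3$ by \eqref{eq:pair}, so all legs have at most two vertices and $T=S(2,2\mid1,1)$. Otherwise $T$ contains $S(2,1\mid2,1)$. Thus for $n=8$ we get $\mu>2.09>M(8,7/3)\ge M$. For $n\ge9$, $T$ contains $S(2,2\mid2,1)$ or $S(3,1\mid2,1)$, and $\mu>2.11>M$ by Lemma \ref{lem:M}$(iv)$.

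\textbf{Case 3:} $p=q=2$ and $n>3L+1$. By Claim \ref{cl:four}, $L>5$ and $17\le n\le4L-4$. At most one leg has fewer than three vertices, since otherwise $n<2L+6<3L+1$. So $T$ contains $S(3,3\mid3,1)$, and $\mu>2.173>M$ by Lemma \ref{lem:M}$(vi)$.
\end{proof}

We may now assume that $L\ge2$ and $n\ge7$, and that $T$ is either a spider with at least four legs or a double spider with $p\ge3$ and $q=2$. Let $u$ be the center of the spider, or the center carrying the $p$ legs. Let $d=\deg u\ge4$, and let $i$ be the number of leaves adjacent to $u$. By \eqref{eq:twostep},
\begin{equation}\label{eq:mu}
\mu^2\ge\begin{cases}d+1-i/d&\text{for a spider,}\\ d+1-(i-1)/d&\text{for a double spider.}\end{cases}
\end{equation}
In both cases $\mu^2\ge d+1/d$.

\begin{claim}\label{cl:long}
If $T$ is a double spider, then $L\le5$.
\end{claim}

\begin{proof}
Suppose $L>5$. By \eqref{eq:pair}, each center has at most one leg with fewer than three vertices. So $i\le1$ and $\mu^2\ge d+1$. Claim \ref{cl:four} gives
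\[
n-1\le4L-5+k_3+\dots+k_p\le dL-5+k_p.
\]

If $k_p\le5$, then $\kappa\le d$. For $d\ge5$, Lemma \ref{lem:M}$(vii)$ gives $M<1.726+0.307\sqrt d<\sqrt{d+1}\le\mu$. For $d=4$, $T$ contains $S(2,2,1\mid2,1)$, so $M<\sqrt{G(4)}<2.281<\mu$.

If $k_p\ge6$, then $L>6$ and $\kappa<d+1$, so $M<1.8+0.247\sqrt{d+1}$. For $d\ge5$ this is less than $\sqrt{d+1}\le\mu$. For $d=4$ it is less than $2.353$, while $T$ contains $S(3,3,3\mid3,1)$.
\end{proof}

For a spider we have $k_1+k_2+k_3\le3L$. For a double spider we can use Claims \ref{cl:four} and \ref{cl:long}. In both cases,
\begin{equation}\label{eq:count}
n-1\le3L+(\text{the number of vertices on the $d-3$ shortest legs at }u),
\end{equation}
and each of these legs has at most $L$ vertices. In particular, $\kappa\le d$. We combine this with \eqref{eq:mu} and with the bound $M^2<G(\kappa)$ of Lemma \ref{lem:M}$(v)$.

\begin{claim}\label{cl:noleaf}
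We have $i=0$.
\end{claim}

\begin{proof}
Let $d\ge5$. If $i\ge2$, then $\kappa\le d-1$ by \eqref{eq:count}, and $G(d-1)=0.9d+0.7\le d+1/d\le\mu^2$. If $i=1$, then $\kappa\le d-\frac12$, and $G(d-\frac12)=0.9d+1.15<d+1-1/d\le\mu^2$.

Let $d=4$ and $i\ge1$, so that $\kappa\le3+1/L$. Suppose first that $T$ is a spider. If $i\ge2$, then $n=2L+3$ and $M<2.025<\sqrt{4.25}\le\mu$. If $i=1$, then $\mu^2\ge4.75$, and either $n=8$ and $M^2\le M(8,2)^2<4.61$, or $L\ge5/2$ and $M^2<G(3.4)<4.75$.

Suppose that $T$ is a double spider. If $n=7$, then $M\le M(7,2)<\sqrt{4.25}\le\mu$. If $n\ge8$, then $T$ contains $S(2,1,1\mid1,1)$ or $S(1,1,1\mid2,1)$, and $M^2<G(3.5)<2.2^2<\mu^2$.
\end{proof}

We can now finish. We have $M^2<G(d)=0.9d+1.6$. For a double spider this is less than $d+1+1/d\le\mu^2$. For a spider with $d\ge6$ it is at most $d+1\le\mu^2$. So $T$ is a spider with $d\in\{4,5\}$.

If $k_d\ge3$, then $T$ contains $S(3,\dots,3)$ with $d$ legs, and $\mu^2\ge\frac12(d+2+\sqrt{d^2+4})>G(d)$. If $k_d=2$, then $L\ge5/2$, because $T$ is not exceptional. Either $T=S(3,2,\dots,2)$ and $\kappa=(4d+2)/5$, or $L\ge3$ and $\kappa\le d-1+2/L$. In both cases $\kappa\le d-\frac13$, and $G(d-\frac13)<d+1\le\mu^2$. Every case contradicts \eqref{eq:contra}.

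Hence every minimizer is $K_{1,n-1}$, $P_n$ or $X_n$. The star and the path have equal values of $\Psi$ exactly at $\alpha=\beta_n$, which gives part $(i)$.

For part $(ii)$, let $k$ be the common length of the legs of $X_n$ and $d$ their number. Interlacing gives $\lambda_2(X_n)=\xi(k)$, and $\lambda_1(X_n)$ is the largest root of $d\,r_k(z)=z$. For $n=7,9,10,11,13$, the values of $\lambda_1(X_n)$, to four decimals, are
\[
2,\quad2.2361,\quad2.0743,\quad2.4495,\quad2.1010.
\]
The corresponding values of $M(n,k)$ in Table \ref{tab} are
\[
2.0240,\quad2.2559,\quad2.0914,\quad2.4519,\quad2.1044.
\]
So $X_n$ lies strictly below the line through the star and the path. Therefore $\beta_n'<\beta_n<\beta_n''$, and part $(ii)$ follows. \qed

\section{Concluding remarks}\label{sec:concl}

The mechanism behind Theorem \ref{thm:max} is that an extra positive eigenvalue of a tree cannot be small; compare Godsil's work \cite{God} on trees with a perfect matching. This persists for any number of eigenvalues.

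\begin{proposition}
Fix $k\ge2$ and $w=(w_1,\dots,w_k)$ with $w_1\ge\dots\ge w_k>0$. The maximum of $\sum w_i\lambda_i$ on $\mathcal T(n)$ is $\|w\|\sqrt{n-1}-O_w(n^{-3/2})$. For large $n$, it is attained only by trees with matching number $k$.
\end{proposition}

\begin{proof}
Cauchy--Schwarz gives the upper bound $\|w\|\sqrt{n-1}$. Choose integers $d_1\ge\dots\ge d_k\ge2$ with sum $n-1$ and $d_i=(n-1)w_i^2/\|w\|^2+O(1)$. Attach leaves to the vertices $v_i$ of a path $v_1u_1v_2\cdots u_{k-1}v_k$ so that $\deg v_i=d_i$. The squares of the positive eigenvalues of this tree are the eigenvalues of $\operatorname{diag}(d_i)+A(P_k)$. So $(\lambda_1,\dots,\lambda_k)$ has norm $\sqrt{n-1}$ and is within $O(n^{-1/2})$ of $\sqrt{n-1}\,w/\|w\|$. This gives the lower bound.

If $\nu(T)<k$, then $\lambda_k(T)\le0$, and the sum falls short of the upper bound by $\Omega(\sqrt n)$. If $\nu(T)>k$, take a smallest subtree $F$ with $\nu(F)=k+1$. If a maximum matching of $F$ missed a vertex, switching along a maximal alternating path from that vertex would give one that misses a leaf, and this leaf could be deleted. So $F$ has $2k+2$ vertices. There are finitely many such trees, and thus $\lambda_{k+1}(T)\ge\lambda_{k+1}(F)$ is at least a positive constant depending only on $k$. The sum then falls short by $\Omega(n^{-1/2})$.
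\end{proof}

We have not identified the maximizing trees for $k\ge3$.

\begin{problem}
For $k\ge3$, which trees with matching number $k$ maximize $\sum_{i\le k}w_i\lambda_i$?
\end{problem}

Our results do not cover weights of opposite signs. In particular, they leave open the conjecture of Jovovi\'c, Koledin and Stani\'c \cite{JKS} that a balanced double comet minimizes $\lambda_1-\lambda_2$. That conjecture is known for $n\le20$ \cite{JKS} and for $n\ge200$ \cite{CCZ}.

\end{document}
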